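\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usetikzlibrary{automata,arrows}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Mc}{\mathcal M}
\newcommand{\Pm}{\mathbf P}
\newcommand{\pr}{\mathbb P}
\newcommand{\hp}{\widehat{\mathbb P}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\lclass}{\mathcal L}
\newcommand{\distl}{\mathsf D_{\lclass}}
\newcommand{\dists}{\mathsf D_{\mathsf{FT}}}
\newcommand{\distv}{\mathsf D_{\mathsf{TV}}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\pre}{{\downarrow}}
\newcommand{\X}{\mathbf X}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
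\newcommand{\U}{\mathbf U}

\title{Optimal Estimation of Linear Distances\\ between Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of estimating the finite-trace distance between two black-box Markov chains. For chains with at most $n$ states and non-zero transition probabilities at least $p\le 1/3$, a confidence interval of width $\delta$ and level $1-\alpha$ takes $\Theta(p^{-(n-1)}\delta^{-2}\log(1/\alpha))$ simulation steps. The previous method used runs of length about $n^2p^{-n^2}\log(1/\delta)$ and had only an asymptotic guarantee. We also characterize the linear distances that are statistically estimable, and we find the interval width attainable for the total variation distance at a given pair of chains.
\end{abstract}

\section{Introduction}

A linear distance between two Markov chains is the largest difference between the probabilities they assign to a language in a given class. Daca, Henzinger, K\v{r}et\'insk\'y and Petrov~\cite{DHKP} asked which of these distances can be estimated from finite simulation runs, given a lower bound $p$ on the non-zero transition probabilities. They showed that the total variation distance cannot be estimated, whereas the finite-trace distance can.

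Their positive result reduces the problem, for chains with $n$ states and error $\epsilon$, to words of length at most
\[
 k=n^2\Big\lceil\frac{\log\epsilon}{\log(1-p^{n^2})}\Big\rceil+2n\ \approx\ n^2p^{-n^2}\log\frac1\epsilon .
\]
It then applies an asymptotic confidence region to all $|\Sigma|^k$ words of that length. This gives no finite-sample bound. Replacing the second step by a standard uniform convergence bound gives a cost of order $n^2p^{-n^2}\delta^{-2}\log(1/\delta)\log(1/\alpha)$ for width $\delta$ and level $1-\alpha$. We are not aware of a better upper bound, or of a lower bound, in the literature.

We prove the following.
\begin{itemize}
\item The main result is that the finite-trace distance can be estimated with
\[
 O\big(p^{-(n-1)}\,\delta^{-2}\log(1/\alpha)\big)
\]
simulation steps, and that for $p\le1/3$ this is optimal up to an absolute constant (Theorems~\ref{thm:main} and~\ref{thm:lower}). The algorithm is non-adaptive and sees only labels. The lower bound covers adaptive procedures that see the states. The word length needed in the reduction above is $\Theta(p^{-(n-1)}\log(1/\epsilon))$ (Theorem~\ref{thm:horizon}). If states are visible, $n$ need not be known (Theorem~\ref{thm:unknown}).
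\item A linear distance is statistically estimable if and only if it is continuous with respect to the finite-trace distance (Theorem~\ref{thm:char}). This addresses the closing question of~\cite{DHKP} on the boundary of estimability. As an application we classify the operator fragments of linear temporal logic (LTL).
\item We refine the negative result on total variation to individual pairs of chains. Away from the boundary of the parameter space, the threshold for the attainable interval width is the mass of the non-atomic part shared by the two trace distributions (Theorems~\ref{thm:tvneg} and~\ref{thm:tvpos}).
\end{itemize}

\subsection{Related work}

In the white-box setting, the total variation distance can be approximated~\cite{CK,BBLM}, although its threshold problem is undecidable~\cite{Kiefer}. Jaeger et al.~\cite{JMLM} introduced continuity in the transition probabilities as a requirement on distances. Condition~(c) of Theorem~\ref{thm:char} is a version of it. Recent work treats continuity of the bisimilarity distance~\cite{FKPB} and equivalence under perturbations~\cite{FKMP}.

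In the black-box setting, our starting point is~\cite{DHKP}; see also the survey~\cite{survey}. From~\cite{DHKP} we take the notion of a deterministic state and the idea that a long word stays probable only by becoming periodic. The use of $p$ to certify that an explored set of states is complete comes from~\cite{SMC}. Bazille et al.~\cite{BGJS} show that a chain can be learned with an error bound uniform over CTL, but not over LTL. Calo et al.~\cite{Calo} estimate bisimulation metrics from samples. Price et al.~\cite{PTXZ} estimate total variation for sequences of a fixed length, with an oracle that can be conditioned on any prefix. These works do not bound the cost of the unbounded-length trace distance.

Several of our tools are standard. Uniform convergence over prefixes is used in automata learning~\cite{BCG}. Our estimator is a multilevel Monte Carlo estimator~\cite{Giles}, a technique that~\cite{PTXZ} also applies to distance estimation. That fixed-width confidence intervals require continuity is a classical principle~\cite{Singh}. The main new ingredients are the sharp escape estimate in Lemmas~\ref{lem:escape} and~\ref{lem:tail}, and its use to control the levels of the estimator uniformly over all words.

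\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:problem} fix the notation and the problem. Section~\ref{sec:neg} proves the lower bounds, and Section~\ref{sec:pos} gives the optimal estimator. Section~\ref{sec:disc} derives the consequences for other distances, and Section~\ref{sec:concl} lists what remains open. Four technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $Ap$ be a finite non-empty set of atomic propositions and let $\Sigma=2^{Ap}$. We write $w\preceq y$ if the finite or infinite word $w$ is a prefix of $y$, and $w\pre k$ for the first $k$ letters of $w$.

\begin{definition}[Markov chain]
A \emph{Markov chain} $\Mc=(S,\Pm,\mu,L)$ consists of a finite set $S$ of states, a stochastic matrix $\Pm$, an initial distribution $\mu$, and a labelling $L:S\to\Sigma$. For $0<p\le1/2$, the class $\MC(n,p)$ contains the chains with at most $n$ states in which every non-zero entry of $\Pm$ is at least $p$.
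\end{definition}

The random run of $\Mc$ is $\rho_1\rho_2\cdots$, and its \emph{trace} is $Y=L(\rho_1)L(\rho_2)\cdots$. The \emph{trace law} $\pr$ is the distribution of $Y$. We put $\pr(w)=\Pr[w\preceq Y]$ for $w\in\Sigma^+\cup\Sigma^\omega$, and $\|f\|=\sup_w|f(w)|$ for real functions on this set. The trace law of $\Mc_i$ is $\pr_i$. Almost every run enters a bottom strongly connected component (BSCC) and visits each of its states infinitely often.

We write $\Mc_k\to\Mc$ if the chains share their states and labelling, and their matrices and initial distributions converge. After renaming states, every sequence in $\MC(n,p)$ has a subsequence converging in $\MC(n,p)$. Along such a subsequence the transition graph is eventually constant.

\begin{definition}[Linear distances~\cite{DHKP}]
For a class $\lclass$ of measurable $\omega$-languages, let
\[
 \distl(\Mc_1,\Mc_2)=\sup_{X\in\lclass}|\pr_1(X)-\pr_2(X)|.
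\]
The class of all measurable languages gives the \emph{total variation distance} $\distv$. The cones $w\Sigma^\omega$ give the \emph{finite-trace distance} $\dists=\|\pr_1-\pr_2\|$. We also put $\dists^k=\max_{w\in\Sigma^k}|\pr_1(w)-\pr_2(w)|$.
\end{definition}

\begin{definition}[Deterministic states~\cite{DHKP}]
A state \emph{emits} a word $w$ if $w\preceq Y$ almost surely when the run starts there. It is \emph{$k$-deterministic} if it emits a word of length $k$, and \emph{deterministic} if this holds for all $k$.
\end{definition}

Successors of deterministic states are deterministic, so in a BSCC either all states are deterministic or none is. A \emph{successor function} is a map $\sigma:S\to S$ with $\Pm(s,\sigma(s))>0$ for all $s$. Following one shows that a deterministic state emits a word $zu^\omega$ with $|u|\ge1$ and $|z|+|u|\le n$. We use the theorem of Fine and Wilf~\cite{FW} in this form: two infinite words with periods at most $n$ that agree on their first $2n$ letters are equal.

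\section{Problem Statement}\label{sec:problem}

A \emph{procedure} is a randomized rule with access to two chains. In each step it starts a fresh run of one chain or extends one of its earlier runs by a transition. It may halt and output an interval $I$ with $|I|\le\delta$. Its \emph{cost} is the number of steps. The bound $p$ is always given, and we consider two settings.

\medskip
\noindent\fbox{\parbox{0.95\linewidth}{
\textbf{Setting T.} Only labels are observed. The chains lie in $\MC(n,p)$ and $n$ is given.

\smallskip
\textbf{Setting S.} States and labels are observed. The chains lie in $\MC(n,p)$ for an unknown $n$.

\smallskip
A procedure is \emph{sound} for $\distl$ if, on every admissible pair, it halts with $\distl(\Mc_1,\Mc_2)\notin I$ with probability at most $\alpha$. An \emph{estimator} is a sound procedure that halts almost surely on every admissible pair.
}}
\medskip

A distance is \emph{estimable} if it has an estimator for all $\alpha,\delta\in(0,1)$. Setting~S is the problem posed in~\cite{DHKP}, although the word length used there depends on $n$. One cannot hide both the states and $n$, because no procedure then separates $a^\omega$ from $a^Nb^\omega$ for all $N$.

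Our lower bounds hold even if states are observed and $n$ is given. We do not require procedures to be computable. Those of Theorems~\ref{thm:learn}--\ref{thm:unknown} and~\ref{thm:tvpos} are explicit algorithms, while the positive directions of Theorem~\ref{thm:char} and Corollary~\ref{cor:ltl} are purely statistical.

\begin{lemma}\label{lem:lsc}
For a fixed procedure, the probability of halting with an output in a given measurable set is lower semicontinuous in the two chains.
\end{lemma}
\begin{proof}
The probability is a countable sum over finite histories of observed states. Each term is a product of initial and transition probabilities, times a non-negative factor that depends only on the procedure and the history. Apply Fatou's lemma.
\end{proof}

\section{Lower Bounds}\label{sec:neg}

\subsection{Total variation distance}

Let $\pr_1\wedge\pr_2$ be the largest measure below both trace laws. Its total mass is $1-\distv$, and the mass of its non-atomic part is
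\[
 \gap(\Mc_1,\Mc_2)=1-\distv(\Mc_1,\Mc_2)-\sum_{x\in\Sigma^\omega}\min\big(\pr_1(x),\pr_2(x)\big).
\]
An arbitrarily small perturbation destroys this part.

\begin{lemma}\label{lem:perturb}
Let $\Mc_1,\Mc_2\in\MC(n,p)$, where all non-zero transition probabilities of $\Mc_2$ exceed $p$. Then there are chains $\Mc'_k\to\Mc_2$ in $\MC(n,p)$ with $\gap(\Mc_1,\Mc'_k)=0$ and
\[
 \liminf_k\distv(\Mc_1,\Mc'_k)\ \ge\ \distv(\Mc_1,\Mc_2)+\gap(\Mc_1,\Mc_2).
\]
\end{lemma}

\begin{theorem}\label{thm:tvneg}
Let $\Mc_1,\Mc_2$ be as in Lemma~\ref{lem:perturb}, with $\gap(\Mc_1,\Mc_2)>\delta$. On this pair, every sound procedure for $\distv$ halts with probability at most $2\alpha$.
\end{theorem}
\begin{proof}
Let $d=\distv(\Mc_1,\Mc_2)$. For large $k$ we have $\distv(\Mc_1,\Mc'_k)>d+\delta$, so on $(\Mc_1,\Mc'_k)$ the procedure halts with $d\in I$ with probability at most $\alpha$. By Lemma~\ref{lem:lsc}, the same bound holds on $(\Mc_1,\Mc_2)$. By soundness, it halts there with $d\notin I$ with probability at most $\alpha$.
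\end{proof}

Two copies of a fair coin have gap $1$, which for $p<1/2$ recovers \cite[Theorem~1]{DHKP}. Theorem~\ref{thm:tvpos} will show that the threshold is exact.

\subsection{Finite-trace distance}

We use a variant of the chain in \cite[Figure~3]{DHKP}. For $n\ge2$, the chain $\Mc(q)$ of Figure~\ref{fig:ladder} has states $1,\dots,n$ and starts in $1$. State $n$ is absorbing and labelled $b$, and all other states are labelled $a$. A state $i<n$ moves to $i+1$ with probability $p$ if $i\le n-2$, and with probability $q$ if $i=n-1$. Otherwise it moves to $1$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[->,>=stealth',node distance=2cm]
\node[state] (s) {$a$};
\node[state] (t) [right of=s] {$a$};
\node[state] (u) [right of=t] {$a$};
\node[state] (v) [right of=u] {$b$};
\path (s) edge[loop left] node{$1-p$} (s)
      (s) edge node[below]{$p$} (t)
      (t) edge node[below]{$p$} (u)
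      (u) edge node[below]{$q$} (v)
      (t) edge[bend right=30] node[above]{$1-p$} (s)
      (u) edge[bend right=65] node[above]{$1-q$} (s)
      (v) edge[loop right] node{$1$} (v);
\end{tikzpicture}
\caption{The chain $\Mc(q)$ for $n=4$.}\label{fig:ladder}
\end{figure}

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $p\le1/3$, $\delta\le1/7$ and $\alpha\le1/4$. On the pair $(\Mc(p),\Mc(p))$, every estimator of $\dists$ for $\MC(n,p)$ has expected cost at least
\[
 \tfrac1{588}\,p^{-(n-1)}\,\delta^{-2}\ln(1/\alpha).
\]
\end{theorem}
\begin{proof}
Put $q=(1+7\delta)p$. Then $p\le q\le2/3$, so $\Mc(q)\in\MC(n,p)$.

\medskip\noindent\textbf{Part I: the distance.}
Let $T$ be the number of letters $a$ in the trace of $\Mc(r)$, for $r\in\{p,q\}$. Let $C\ge1$ be the number of states on a run from $1$ up to and including its first visit to $n-1$. The law of $C$ does not depend on $r$, and $T$ is a sum of independent copies of $C$ whose number is geometric with parameter $r$. By continuity there is $z\in(0,1)$ with $\phi:=\Ex z^C=1/(1+p)$. Then
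\[
 \Ex z^T=\frac{r\phi}{1-(1-r)\phi}=\frac r{p+r}.
\]
Also $\Ex z^T=1-\sum_{k\ge1}(1-z)z^{k-1}\pr(a^k)$, and the weights $(1-z)z^{k-1}$ sum to one. Hence
\[
 \dists(\Mc(p),\Mc(q))\ \ge\ \frac q{p+q}-\frac12=\frac{7\delta}{4+14\delta}>\delta .
\]
So the event $0\in I$ has probability at least $1-\alpha$ on $(\Mc(p),\Mc(p))$, and at most $\alpha$ on $(\Mc(p),\Mc(q))$.

\medskip\noindent\textbf{Part II: the information.}
We use the change-of-measure inequality \cite[Lemma~1]{KCG}. Suppose a procedure draws adaptively from finitely many distributions and halts almost surely, and that under two hypotheses these distributions are $\nu_i$ and $\nu_i'$, mutually absolutely continuous. If $N_i$ counts the draws from the $i$th one, then
\[
 \sum_i\Ex[N_i]\,\mathrm{KL}(\nu_i,\nu'_i)\ge\kl(\Pr[E],\Pr{}'[E])
\]
for every event $E$ determined at halting. Here $\kl$ is the binary relative entropy, and the expectation is under the first hypothesis.

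Let $N_i$ count the transitions sampled from state $i$ of the second chain. Only the transitions from state $n-1$ differ between our two pairs, and
\[
 \kl(p,q)\le\frac{(q-p)^2}{q(1-q)}\le147\,p\,\delta^2 .
\]
Therefore $147\,p\,\delta^2\,\Ex N_{n-1}\ge\kl(1-\alpha,\alpha)\ge\frac14\ln(1/\alpha)$.

For $i\le n-2$, each transition sampled from $i+1$ is preceded by its own transition from $i$ to $i+1$. The procedure decides to sample before it sees the outcome, so $\Ex N_{i+1}\le p\,\Ex N_i$. The expected cost is thus at least $\Ex N_1\ge p^{-(n-2)}\Ex N_{n-1}$, which gives the bound.
\end{proof}

\section{Optimal Estimation: Finite-trace distance}\label{sec:pos}

Section~\ref{ssec:fixed} gives a deviation bound for samples of a fixed length. Section~\ref{ssec:unbounded} shows that each further block of $O(p^{-(n-1)})$ letters matters geometrically less, so that few long runs are needed. Section~\ref{ssec:unknown} removes the knowledge of $n$.

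\subsection{Estimates for fixed length}\label{ssec:fixed}

The next bound does not depend on the number of words, and it improves when the events considered lie in small disjoint blocks.

\begin{lemma}\label{lem:dev}
Let $(B,Z)$ be a random pair with finitely many values, where $Z$ is an $\omega$-word and $\Pr[B=b]\le a$ for every $b$ other than a special value $\bot$. For $N$ independent copies $(B_i,Z_i)$,
\[
 \Ex\sup_{b\ne\bot,\,w}\Big|\frac1N\sum_{i=1}^N\ind{B_i=b,\ w\preceq Z_i}-\Pr[B=b,\ w\preceq Z]\Big|
 \le 8\Big(\frac a{N^2}+\frac1{N^3}\Big)^{1/4}.
\]
\end{lemma}

\subsection{Estimates for unbounded length}\label{ssec:unbounded}

Throughout this subsection the chain lies in $\MC(n,p)$, and
\[
 H=\lceil64\,p^{-(n-1)}\rceil\ \ge 3n .
\]
A run may need about $2n$ steps to reveal that a state is not deterministic. We first show that at most $n-1$ of these steps have to be lucky.

\begin{lemma}\label{lem:escape}
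Let $s_1$ be a state that is not deterministic. There are a path $s_1\cdots s_m$ with $m\le n$, a number $1\le h\le n-1$, and two successors of $s_m$ that emit different words of length $h$. If $m=n$, then $\Pm(s_1,s_2)=1$.
\end{lemma}
\begin{proof}
Let $h(s)\in\{1,2,\dots,\infty\}$ be the supremum of those $k$ for which $s$ is $k$-deterministic. Every successor $t$ of $s$ has $h(t)\ge h(s)-1$. Starting from $s_1$, move to a successor whose value of $h$ is smaller by one, for as long as this is possible. The resulting states $s_1,\dots,s_m$ are distinct, so $m\le n$.

Put $h=h(s_m)$. All successors of $s_m$ are $h$-deterministic, and $s_m$ is not $(h+1)$-deterministic. Hence two successors $t,t'$ emit different words of length $h$. These words agree on their first $h-1$ letters, because $s_m$ is $h$-deterministic.

We bound $h$ by Moore's refinement argument~\cite{Moore}. Fix a successor function $\sigma$, and let $u\sim_k u'$ if $L(\sigma^i(u))=L(\sigma^i(u'))$ for all $0\le i<k$. Each $\sim_{k+1}$ refines $\sim_k$, and once two consecutive relations coincide, so do all later ones. As $t\sim_{h-1}t'$ and $t\not\sim_h t'$, the first $h$ refinements are strict. So $\sim_h$ has at least $h+1$ classes, and $h\le n-1$.

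Finally, suppose $m=n$. Then the path contains every state and $h(s_i)=h(s_1)-i+1$. Thus the successors of $s_1$ lie in $\{s_1,s_2\}$, and $h(s_1)\ge n$. If $s_1$ had a self-loop, it would emit $L(s_1)^n$. All states of the path would then have the same label, and so every state would be deterministic. This is a contradiction, so $\Pm(s_1,s_2)=1$.
\end{proof}

In particular, $h(s_1)\le 2n-2$, so a $(2n-1)$-deterministic state is deterministic. This improves the bound $n^2$ of \cite[Lemma~2]{DHKP}.

Charging a full path length for every attempt to escape would lose a factor $n$. The next lemma avoids this loss.

\begin{lemma}\label{lem:attempt}
Let $G$ be a set of states of a countable Markov chain. Suppose that from every state outside $G$ there is a path to $G$ whose transition probabilities $q_1,\dots,q_m$ satisfy $\sum_{j=1}^m(q_j\cdots q_m)^{-1}\le R$. Then from every state, the expected number of transitions needed to reach $G$ is at most $R$.
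\end{lemma}

\begin{lemma}\label{lem:tail}
For every initial distribution, every $j\ge1$ and every $v\in\Sigma^{jH}$,
\[
 \Pr[\,v\preceq Y\text{ and }\rho_{jH}\text{ is not deterministic}\,]\le16^{-j}.
\]
\end{lemma}
\begin{proof}
If $\rho_{jH}$ is not deterministic, then neither is any earlier state. By the Markov property it therefore suffices to treat $j=1$.

Extend $v$ to an $\omega$-word $x_1x_2\cdots$ and consider the chain $(\rho_i,i)$. Let $G$ contain $(s,i)$ if $s$ is deterministic, or if for some $1\le h\le n-1$ the state $s$ emits a word of length $h$ other than $x_i\cdots x_{i+h-1}$.

From a pair outside $G$, follow the path of Lemma~\ref{lem:escape}. At least one of the two successors at its end gives a pair in $G$. This yields a path to $G$ with $m\le n$ transitions, where $q_1=1$ if $m=n$. Hence
\[
 \sum_{j=1}^m(q_j\cdots q_m)^{-1}\le p^{-(n-1)}+\sum_{i=1}^{n-1}p^{-i}\le3p^{-(n-1)}.
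\]
By Lemma~\ref{lem:attempt}, the number $\tau$ of transitions needed to reach $G$ satisfies $\Ex\tau\le3p^{-(n-1)}$.

If $\tau+n\le H$, then either $\rho_H$ is deterministic or $Y$ differs from $v$ within $H$ letters. Since $n\le2^{n-1}\le p^{-(n-1)}$, Markov's inequality gives $\Pr[\tau+n>H]\le4p^{-(n-1)}/H\le1/16$.
\end{proof}

Next we complete a finite observation to an infinite word. Let $|v|\ge2n$. Let $d\le n$ be the least period of the last $2n$ letters of $v$, with $d=1$ if they have no period at most $n$. Define $\ext(v)$ as $v$ followed by infinitely many copies of its last $d$ letters. For $j\ge0$ put
\[
 Y^{(j)}=\ext\big(Y\pre(j+1)H\big).
\]

\begin{lemma}\label{lem:ext}
If $j\ge1$ and $\rho_{jH}$ is deterministic, then $Y^{(i)}=Y$ for all $i\ge j$.
\end{lemma}
\begin{proof}
From position $jH+n$ on, $Y$ has a period at most $n$. Since $H\ge3n$, the last $2n$ letters of $Y\pre(i+1)H$ lie in this part. From the start of these letters, both $Y$ and $Y^{(i)}$ have a period at most $n$, and they agree on $2n$ letters. They are equal by the theorem of Fine and Wilf.
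\end{proof}

This gives the optimal form of \cite[Theorem~3]{DHKP}.

\begin{theorem}\label{thm:horizon}
Let $0<\epsilon<1$ and $k=(\lceil\log_{16}(2/\epsilon)\rceil+1)H$. All $\Mc_1,\Mc_2\in\MC(n,p)$ satisfy
\[
 \dists(\Mc_1,\Mc_2)-\max_{i\le k}\dists^i(\Mc_1,\Mc_2)\le\epsilon .
\]
For $n\ge2$, this fails for some pair whenever $k<p^{-(n-1)}\log_4(1/\epsilon)$.
\end{theorem}
\begin{proof}
Write $k=(j+1)H$. Let $|w|>k$ and $v=w\pre k$. By Lemma~\ref{lem:ext}, the events $w\preceq Y$ and $w\preceq Y^{(j)}$ can differ only if $w\pre jH\preceq Y$ and $\rho_{jH}$ is not deterministic. By Lemma~\ref{lem:tail}, for $i=1,2$,
\[
 \big|\pr_i(w)-\ind{w\preceq\ext(v)}\,\pr_i(v)\big|\le16^{-j}\le\epsilon/2 .
\]
The indicator is the same for both chains, so $|\pr_1(w)-\pr_2(w)|\le\dists^k+\epsilon$.

For the second claim, compare $\Mc(p)$ with the one-state chain that emits $a^\omega$. Their distance is $1$, while $\max_{i\le k}\dists^i\le1-\pr(a^k)$, where $\pr$ is the trace law of $\Mc(p)$. Now $\pr(a^k)$ is the probability that $k-1$ independent trials with success probability $p$ contain no $n-1$ consecutive successes. Decreasing events of independent trials are positively correlated~\cite{Harris}. Hence
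\[
 \pr(a^k)\ge(1-p^{n-1})^k\ge4^{-kp^{n-1}}>\epsilon .\qedhere
\]
\end{proof}

\begin{remark}
The proof of \cite[Theorem~3]{DHKP} uses the inequality $\pr(w\pre k)\le\pr(w)+\epsilon$ for all $w$. It fails for $w=a^kb$ and the chain that emits $a^\omega$. Passing through $\ext$ avoids this step.
\end{remark}

Sampling every run to the length in Theorem~\ref{thm:horizon} would cost an extra factor $\log(1/\epsilon)$. We instead halve the number of runs with each further block. The next theorem also tolerates a small error in the model, which we need in Section~\ref{ssec:unknown}.

\begin{theorem}\label{thm:learn}
Given $n,p$ and $\epsilon,\alpha\in(0,1)$, a non-adaptive algorithm reads $O(p^{-(n-1)}\epsilon^{-2}\log(2/\alpha))$ labels of a chain $\Mc$ and outputs a function $\hp$ with the following property. If $\distv(\Mc,\Mc')\le2^{-13}\epsilon$ for some $\Mc'\in\MC(n,p)$, then $\|\hp-\pr\|\le\epsilon$ with probability at least $1-\alpha$.
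\end{theorem}
\begin{proof}
Let $J$ be the least integer such that $\theta=16^{-J}\le\epsilon/512$. Then $\theta>2^{-13}\epsilon$.

\medskip\noindent\textbf{The estimator.}
Define
\[
 g_{0,w}=\ind{w\preceq Y^{(0)}},\qquad
 g_{j,w}=\ind{w\preceq Y^{(j)}}-\ind{w\preceq Y^{(j-1)}}\quad(1\le j\le J).
\]
For each level $j=0,\dots,J$, draw $N_j=2^{-j}\theta^{-2}$ fresh traces of length $(j+1)H$. Let $\hat g_{j,w}$ be the average of $g_{j,w}$ over them, and put $Q(w)=\sum_{j=0}^J\hat g_{j,w}$. The cost is
\[
 \sum_{j=0}^J(j+1)H\,2^{-j}\theta^{-2}\le4H\theta^{-2}.
\]

\medskip\noindent\textbf{Bias.}
Couple $Y$ with a run $\rho'$ of $\Mc'$ whose trace $Y'$ satisfies $\Pr[Y\ne Y']\le\theta$. Let $F_0$ be the sure event. For $1\le j\le J$, let $F_j$ be the event that $Y\ne Y'$ or $\rho'_{jH}$ is not deterministic. Lemmas~\ref{lem:tail} and~\ref{lem:ext} give, for $0\le j\le J$,
\begin{align}
 &\Pr[v\preceq Y,\ F_j]\le2\cdot16^{-j}&&\text{for all }v\in\Sigma^{jH},\label{eq:small}\\
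 &Y^{(i)}=Y\text{ outside }F_j&&\text{for all }i\ge j.\label{eq:equal}
\end{align}
The sum over levels telescopes, so $\Ex Q(w)=\Pr[w\preceq Y^{(J)}]$. This equals $\pr(w)$ if $|w|\le JH$. For longer $w$, the events $w\preceq Y^{(J)}$ and $w\preceq Y$ differ only if $w\pre JH\preceq Y$ and $F_J$ occurs. Thus $\|\Ex Q-\pr\|\le2\theta$.

\medskip\noindent\textbf{Fluctuation.}
Lemma~\ref{lem:dev}, with constant $B$ and $a=1$, gives
\[
 \Ex\sup_w|\hat g_{0,w}-\Ex g_{0,w}|\le10\,\theta .
\]
Let $1\le j\le J$. Put $B=Y\pre(j-1)H$ on $F_{j-1}$, and $B=\bot$ elsewhere. If $|w|\le jH$, then $g_{j,w}=0$. Otherwise, by~\eqref{eq:equal} and with $b=w\pre(j-1)H$,
\[
 g_{j,w}=\ind{B=b,\ w\preceq Y^{(j)}}-\ind{B=b,\ w\preceq Y^{(j-1)}}.
\]
By~\eqref{eq:small}, Lemma~\ref{lem:dev} applies to both terms with $a=2\cdot16^{1-j}$. Since $aN_j=2^{8J+5-5j}\ge1$, we obtain
\[
 \Ex\sup_w|\hat g_{j,w}-\Ex g_{j,w}|\le16\,(2a)^{1/4}N_j^{-1/2}\le46\cdot2^{-j/2}\,\theta .
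\]
Adding the bias and all levels gives $\Ex\|Q-\pr\|\le(2+10+112)\theta\le\epsilon/4$.

\medskip\noindent\textbf{Confidence.}
By Markov's inequality, $\|Q-\pr\|\le\epsilon$ with probability at least $3/4$. Let $r$ be the least odd integer with $r\ge8\ln(1/\alpha)$, and let $\hp$ be the pointwise median of $r$ independent copies of $Q$. By Hoeffding's inequality, with probability at least $1-e^{-r/8}\ge1-\alpha$ more than half of the copies are within $\epsilon$ of $\pr$. In that case so is $\hp$.
\end{proof}

The value $\hp(w)$ depends only on which of the finitely many completed words have the prefix $w$, and it is $0$ if none has. By the theorem of Fine and Wilf, two distinct completed words differ within $(J+2)H$ letters. So $\|\hp_1-\hp_2\|$ can be computed from a prefix tree in time polynomial in the cost.

\begin{theorem}[Main theorem]\label{thm:main}
In Setting~T, $\dists$ has a non-adaptive estimator of cost $O(p^{-(n-1)}\delta^{-2}\log(2/\alpha))$. For $n\ge2$, $p\le1/3$, $\delta\le1/7$ and $\alpha\le1/4$, the least possible worst-case expected cost is
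\[
 \Theta\big(p^{-(n-1)}\,\delta^{-2}\log(1/\alpha)\big).
\]
The implied constants are absolute, and in particular independent of $\Sigma$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:learn} to each chain with accuracy $\delta/4$ and failure probability $\alpha/2$. Output the interval with centre $\|\hp_1-\hp_2\|$ and radius $\delta/2$. The lower bound is Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Unknown number of states}\label{ssec:unknown}

When states are visible, we can find a value of $n$ that is good enough for Theorem~\ref{thm:learn}.

\begin{lemma}\label{lem:size}
Let $\alpha,\theta_1,\theta_2,\ldots\in(0,1)$. In Setting~S, there is a procedure that on $\Mc\in\MC(n,p)$ always halts with a number $m\le n$, and with probability at least $1-\alpha$ some $\Mc'\in\MC(m,p)$ satisfies $\distv(\Mc,\Mc')\le\theta_m$. If all $\theta_m$ equal $\theta$, it is an algorithm of cost $O(p^{-n}\theta^{-1}\log(2/\theta)\log(2n/\alpha))$.
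\end{lemma}

\begin{theorem}\label{thm:unknown}
In Setting~S, $\dists$ has an estimator whose cost on chains in $\MC(n,p)$ is
\[
 O\Big(p^{-(n-1)}\delta^{-2}\log\frac2\alpha+p^{-n}\delta^{-1}\log\frac2\delta\,\log\frac{2n}\alpha\Big).
\]
\end{theorem}
\begin{proof}
Put $\epsilon=\delta/4$. For each chain, run Lemma~\ref{lem:size} with $\theta=2^{-13}\epsilon$, and then Theorem~\ref{thm:learn} with $m$ in place of $n$. Give each of the four calls failure probability $\alpha/4$, and output the same interval as in Theorem~\ref{thm:main}.
\end{proof}

The first term dominates when $\delta\log(2/\delta)\log(2n)=O(p)$. In that range, and under the assumptions of Theorem~\ref{thm:lower}, not knowing $n$ costs only a constant factor.

\section{Consequences and Discussion}\label{sec:disc}

\subsection{A criterion for estimability}

The finite-trace distance controls every estimable distance.

\begin{theorem}\label{thm:char}
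Fix $p$ and a class $\lclass$ of measurable languages. The following are equivalent.
\begin{enumerate}
\item[(a)] $\distl$ is estimable in Setting~S.
\item[(b)] For every $n$, $\distl$ is estimable in Setting~T.
\item[(c)] For every $n$, $\distl(\Mc_k,\Mc)\to0$ whenever $\Mc_k\to\Mc$ in $\MC(n,p)$.
\item[(d)] For every $n$ and $\eta>0$ there is $\gamma>0$ such that, on $\MC(n,p)$, $\dists\le\gamma$ implies $\distl\le\eta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a) or (b), and take an estimator with $\alpha=1/4$ and any width $\delta$. On $(\Mc,\Mc)$ its output contains $0$ with probability at least $3/4$. By Lemma~\ref{lem:lsc}, for large $k$ its output on $(\Mc_k,\Mc)$ contains $0$ with probability above $1/2$. That output contains $\distl(\Mc_k,\Mc)$ with probability at least $3/4$. Hence $\distl(\Mc_k,\Mc)\le\delta$ for large $k$, which proves (c).

Assume (c), and suppose that (d) fails. Then some pairs in $\MC(n,p)$ satisfy $\dists(\Mc_k,\Mc'_k)\to0$ and $\distl(\Mc_k,\Mc'_k)>\eta$. Pass to a subsequence with $\Mc_k\to\Mc$ and $\Mc'_k\to\Mc'$. Probabilities of finite words are continuous, so $\Mc$ and $\Mc'$ have the same trace law. By (c),
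\[
 \distl(\Mc_k,\Mc'_k)\le\distl(\Mc_k,\Mc)+\distl(\Mc',\Mc'_k)\to0,
\]
a contradiction.

Assume (d). Put $\eta=\delta/8$, let $\gamma_m$ be given by (d) for $m$ states, and put $\epsilon_m=\min(\gamma_m/4,\eta)$. We treat each chain $\Mc_i$ separately. In Setting~T, take $m=n$ and $\Mc'_i=\Mc_i$. In Setting~S, run Lemma~\ref{lem:size} with $\theta_m=2^{-13}\epsilon_m$ to get $m$, and let $\Mc'_i$ be a chain whose existence it asserts. Then compute $\hp_i$ by Theorem~\ref{thm:learn} with accuracy $\epsilon_m$. Give each call failure probability $\alpha/4$.

Choose a chain $\widetilde\Mc_i\in\MC(m,p)$ whose trace law is within $2\epsilon_m$ of $\hp_i$ in the norm $\|\cdot\|$, or an arbitrary chain if there is none. If no call fails, then $\Mc'_i$ is such a chain, so $\dists(\Mc'_i,\widetilde\Mc_i)\le4\epsilon_m\le\gamma_m$. As $\distl\le\distv$, it follows that $\distl(\Mc_i,\widetilde\Mc_i)\le2\eta$. The interval with centre $\distl(\widetilde\Mc_1,\widetilde\Mc_2)$ and radius $4\eta$ therefore contains $\distl(\Mc_1,\Mc_2)$. This proves (a) and (b).
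\end{proof}

\subsection{Topology}

\noindent\textbf{No extremal class.}
Daca et al.\ ask for the largest estimable and the smallest inestimable class. For $p<1/2$, neither exists with respect to inclusion. By (c), each single clopen set is estimable, and so is the union of two estimable classes. The class of all clopen sets induces $\distv$ and is inestimable. Hence no estimable class contains all others. Moreover, an inestimable class of clopen sets remains inestimable when one set is removed, so there is no smallest inestimable class. Condition~(d) gives the sense in which the cones are largest.

\medskip
\noindent\textbf{Positive result for the infinite-trace distance.}
The norm $\|\cdot\|$ includes infinite words. Thus the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:unknown} also hold for the distance $\sup_{x\in\Sigma^\omega}|\pr_1(x)-\pr_2(x)|$.

\medskip
\noindent\textbf{Positive result for total variation.}
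The obstruction in Theorem~\ref{thm:tvneg} is the only one.

\begin{theorem}\label{thm:tvpos}
In both settings there is a sound algorithm for $\distv$ that halts almost surely on every pair with $\gap(\Mc_1,\Mc_2)<\delta$.
\end{theorem}
\begin{proof}
At stage $k=1,2,\dots$, compute $\hp_1$ and $\hp_2$ with accuracy $\epsilon_k=|\Sigma|^{-k}/(2k)$ and total failure probability $\alpha2^{-k}$. Use Theorem~\ref{thm:learn}, preceded by Lemma~\ref{lem:size} in Setting~S. Put
\begin{align*}
 l_k&=\frac12\sum_{w\in\Sigma^k}|\hp_1(w)-\hp_2(w)|-\frac1{2k},\\
 u_k&=1-\sum_{x\in\Sigma^\omega}\big(\min(\hp_1(x),\hp_2(x))-\epsilon_k\big)^+ .
\end{align*}
The second sum has finitely many non-zero terms. If $u_k-l_k\le\delta$, halt with $[l_k,u_k]$.

Let $d_k$ be the total variation distance between the prefixes of length $k$, so that $d_k$ increases to $\distv$. If stage $k$ does not fail, then
\begin{align*}
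 d_k-\tfrac1k&\le l_k\le d_k,\\
 \distv+\gap&\le u_k\le1-\sum_x\big(\min(\pr_1(x),\pr_2(x))-2\epsilon_k\big)^+ .
\end{align*}
In particular $\distv\in[l_k,u_k]$, so the algorithm is sound. Imagine that all stages are run. By the Borel--Cantelli lemma, almost surely only finitely many fail. Then $l_k\to\distv$ and, by monotone convergence, $u_k\to\distv+\gap$. So the algorithm halts if $\gap<\delta$.
\end{proof}

By Lemma~\ref{lem:perturb}, the pairs with gap $0$ are dense among the pairs whose transition probabilities exceed $p$. On those pairs the algorithm halts for every $\delta$.

\subsection{Logic}

The fragment of LTL built from $\F\G$ and $\G\F$ is shown to be estimable in~\cite{DHKP}. Theorem~\ref{thm:char} extends this to arbitrary nesting of $\F$ and $\G$.

\begin{corollary}\label{cor:ltl}
Let $|Ap|\ge2$ and $p<1/2$. Consider the fragment of LTL generated by the Boolean connectives and a subset of $\{\X,\F,\G,\U\}$. Its distance is estimable if and only if the subset contains neither $\X$ nor $\U$.
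\end{corollary}
\begin{proof}
Let $\pi$ be the path of a run up to and including its first state in a BSCC, and let $A$ be the set of labels of that BSCC. Almost surely, from the last position of $\pi$ on, only letters of $A$ occur and each occurs infinitely often. Consider a formula over $\F$ and $\G$. By induction on the formula, its truth value at such a position depends only on $A$ and the current letter. At an earlier position it depends only on $A$ and the remaining labels of $\pi$. So, for a fixed graph, $\pi$ determines the truth values of all these formulae.

If $\Mc_k\to\Mc$, then the graphs eventually coincide and the probability of each $\pi$ converges. By Scheff\'e's lemma, the law of $\pi$ converges in total variation. This proves condition~(c).

For the converse, arrange three differently labelled states in a cycle. Move clockwise with probability $1/2+\tau$, and anticlockwise otherwise. By the law of large numbers, each chain with $\tau\ne0$ has total variation distance $1$ from the chain with $\tau=0$. This distance is a supremum over clopen sets, which are definable with $\X$. So (c) fails for fragments containing $\X$. The traces of these chains never repeat a letter immediately. On such words, as in~\cite{PW},
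\[
 \X\varphi\ \equiv\ \bigvee_{a\in\Sigma}\big(a\wedge(a\,\U\,(\neg a\wedge\varphi))\big).
\]
So (c) also fails for fragments containing $\U$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have found the cost of estimating the finite-trace distance up to an absolute constant, and shown that this distance governs the estimability of all other linear distances. We made no attempt to optimize the constants. Our lower bound on the cost does not cover $1/3<p\le1/2$, and we do not know the best form of the second term in Theorem~\ref{thm:unknown}. It also remains to find optimal rates for other estimable distances, such as that of LTL with $\F$ and $\G$.

\begin{thebibliography}{99}

\bibitem{BBLM} G.~Bacci, G.~Bacci, K.~G. Larsen, and R.~Mardare. Converging from branching to linear metrics on Markov chains. In \emph{ICTAC}, 2015.

\bibitem{BCG} B.~Balle, J.~Castro, and R.~Gavald\`a. Adaptively learning probabilistic deterministic automata from data streams. \emph{Machine Learning}, 96, 2014.

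\bibitem{BGJS} H.~Bazille, B.~Genest, C.~Jegourel, and J.~Sun. Global PAC bounds for learning discrete time Markov chains. In \emph{CAV}, LNCS 12225, pages 304--326, 2020.

\bibitem{Calo} S.~Calo, A.~Jonsson, G.~Neu, L.~Schwartz, and J.~Segovia-Aguas. Distances for Markov chains from sample streams. arXiv:2505.18005, 2025.

\bibitem{CK} T.~Chen and S.~Kiefer. On the total variation distance of labelled Markov chains. In \emph{CSL-LICS}, 2014.

\bibitem{SMC} P.~Daca, T.~A. Henzinger, J.~K\v{r}et\'insk\'y, and T.~Petrov. Faster statistical model checking for unbounded temporal properties. In \emph{TACAS}, 2016.

\bibitem{DHKP} P.~Daca, T.~A. Henzinger, J.~K\v{r}et\'insk\'y, and T.~Petrov. Linear distances between Markov chains. In \emph{CONCUR}, 2016. Numbering refers to arXiv:1605.00186.

\bibitem{FKMP} S.~Z. Fatmi, S.~Kiefer, J.~C.~A. Main, and D.~Parker. Perturbation equivalence in labelled Markov chains. arXiv:2609.13401, 2026.

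\bibitem{FKPB} S.~Z. Fatmi, S.~Kiefer, D.~Parker, and F.~van Breugel. On the continuity of the probabilistic bisimilarity distance. arXiv:2606.27209, 2026.

\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16, 1965.

\bibitem{Giles} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Operations Research}, 56, 2008.

\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56, 1960.

\bibitem{JMLM} M.~Jaeger, H.~Mao, K.~G. Larsen, and R.~Mardare. Continuity properties of distances for Markov processes. In \emph{QEST}, 2014.

\bibitem{KCG} E.~Kaufmann, O.~Capp\'e, and A.~Garivier. On the complexity of best-arm identification in multi-armed bandit models. \emph{J. Mach. Learn. Res.}, 17, 2016.

\bibitem{Kiefer} S.~Kiefer. On computing the total variation distance of hidden Markov models. In \emph{ICALP}, 2018.

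\bibitem{survey} J.~K\v{r}et\'insk\'y. Survey of statistical verification of linear unbounded properties: Model checking and distances. In \emph{ISoLA}, pages 27--45, 2016.

\bibitem{Moore} E.~F. Moore. Gedanken-experiments on sequential machines. In \emph{Automata Studies}. Princeton University Press, 1956.

\bibitem{PW} D.~Peled and T.~Wilke. Stutter-invariant temporal properties are expressible without the next-time operator. \emph{Inform. Process. Lett.}, 63, 1997.

\bibitem{PTXZ} E.~Price, K.~Tian, Z.~Xun, and Y.~Zhu. Total variation distance estimation in autoregressive models. arXiv:2607.19510, 2026.

\bibitem{Singh} R.~Singh. Existence of bounded length confidence intervals. \emph{Ann. Math. Statist.}, 34, 1963.

\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:neg}}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Let $\Pm_\sigma$ be the $0/1$ matrix of a successor function of $\Mc_2$. For $0\le t<1$, let $\Mc^t$ be $\Mc_2$ with its matrix $\Pm_2$ replaced by $(1-t)\Pm_2+t\Pm_\sigma$, and let $\pr^t$ be its trace law. All these chains have the same graph, and hence the same BSCCs and deterministic states. For small $t$ they lie in $\MC(n,p)$.

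For a BSCC $B$ of $\Mc^t$, let $\nu_{B,t}$ be the trace law started from the stationary distribution of $B$. Define $\nu_C$ in the same way for a BSCC $C$ of $\Mc_1$. By the ergodic theorem, on almost every run that ends in $B$, each finite word $w$ occurs in the trace with limiting frequency $\nu_{B,t}(w)$. The same holds for $C$.

Suppose that the states of $B$ are not deterministic. We claim that $\nu_{B,t}=\nu_C$ for only finitely many $t$. Each $\nu_{B,t}(w)$ is a rational function of $t\in[0,1)$, so otherwise $\nu_{B,t}=\nu_{B,0}$ for all $t$. Let $t\to1$ along a sequence on which the stationary distributions converge. Then $\nu_{B,0}$ is the trace law of a chain with matrix $\Pm_\sigma$, and so it has finite support. But by Lemma~\ref{lem:tail}, whose proof does not use Section~\ref{sec:neg}, $\nu_{B,0}$ gives every $\omega$-word probability $0$. This proves the claim.

Discard the finitely many exceptional values of $t$, over all such $B$ and all $C$. Let $X$ be the set of $\omega$-words whose limiting frequencies are those of some $\nu_C$. Then $\pr_1(X)=1$. For each remaining $t$, almost every run of $\Mc^t$ with trace in $X$ ends in a BSCC of deterministic states. The trace of such a run is determined by a finite path, so there are only countably many such traces. Hence $\pr_1\wedge\pr^t$ is purely atomic. That is, $\gap(\Mc_1,\Mc^t)=0$ and
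\[
 \distv(\Mc_1,\Mc^t)=1-\sum_x\min(\pr_1(x),\pr^t(x)).
\]
Each $\pr^t(x)=\inf_k\pr^t(x\pre k)$ is upper semicontinuous in $t$, and the summands are dominated by $\pr_1(x)$. By the reverse Fatou lemma, the upper limit of the sum as $t\to0$ is at most $\sum_x\min(\pr_1(x),\pr_2(x))$. Take $\Mc'_k=\Mc^{t_k}$ for small non-exceptional values $t_k\to0$.
\end{proof}

\section{Proofs from Section~\ref{sec:pos}}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
Let $\xi_1,\dots,\xi_N$ be independent uniform signs. By the standard symmetrization inequality, the left-hand side is at most
\[
 \frac2N\,\Ex\sup_{b\ne\bot,\,w}\Big|\sum_i\xi_i\,\ind{B_i=b,\ w\preceq Z_i}\Big| .
\]
Fix the sample. For $b\ne\bot$, sort the $K_b$ indices with $B_i=b$ by the lexicographic order of $Z_i$. Those with $w\preceq Z_i$ are consecutive. The sum is therefore at most $2W_b$ in absolute value, where $W_b$ is the largest absolute partial sum of the $K_b$ signs in this order. Doob's $L^4$ inequality gives
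\[
 \Ex_\xi W_b^4\le(4/3)^4\cdot3K_b^2\le10K_b^2 .
\]
With $a_b=\Pr[B=b]$, we have
\[
 \sum_{b\ne\bot}\Ex K_b^2\le\sum_{b\ne\bot}(N^2a_b^2+Na_b)\le N^2a+N.
\]
By Jensen's inequality, $\Ex\max_bW_b\le(10(N^2a+N))^{1/4}$. The lemma follows since $4\cdot10^{1/4}<8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:attempt}]
Fix one such path for each state outside $G$, and divide the run into attempts. An attempt starts outside $G$ and lasts until the run either completes the path assigned to its starting state or takes a transition off it. If it ends outside $G$, a new attempt starts. Otherwise we stop.

Given its starting state, an attempt is completed with probability $q=q_1\cdots q_m$. Its expected duration is
\[
 \sum_{j=0}^{m-1}q_1\cdots q_j=q\sum_{j=1}^m(q_j\cdots q_m)^{-1}\le Rq .
\]
Summing over attempts, the expected total duration is at most $R$ times the expected number of completed attempts. At most one attempt is completed, so the expected total duration is at most $R$. In particular the process stops almost surely, and it stops in $G$.
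\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Let $K$ initially contain the first state of one run. In a round with $m=|K|$, draw
\[
 r_m=\Big\lceil\frac2{\theta_m}\ln\frac{2m^2}\alpha\Big\rceil
 \quad\text{fresh runs of length}\quad
 \ell_m=\lceil4p^{-m}\rceil\Big\lceil\log_2\frac2{\theta_m}\Big\rceil+1 .
\]
If they all stay in $K$, output $m$. Otherwise add the new states to $K$ and start another round. There is at most one round for each $m\le n$. Summing $r_m\ell_m$ over $m\le n$ gives the stated cost.

Fix a round. Let $U\subseteq K$ consist of the states from which $S\setminus K$ is reachable. From each of them, a shortest path to $S\setminus K$ has at most $m$ transitions. Lemma~\ref{lem:attempt} applies with $G=S\setminus U$ and $R=2p^{-m}$. So a run stays in $U$ for $\lceil4p^{-m}\rceil$ further transitions with probability at most $1/2$, and its first $\ell_m$ states all lie in $U$ with probability at most $\theta_m/2$. This bounds the probability that a run is outside $K$ for the first time after position $\ell_m$.

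Suppose that a run is ever outside $K$ with probability above $\theta_m$. Then each sampled run reveals a new state with probability above $\theta_m/2$, so the round is the last one with probability at most $\alpha/(2m^2)$. These bounds sum to less than $\alpha$. Hence, with probability at least $1-\alpha$, the final set $K$ is such that a run is ever outside it with probability at most $\theta_m$.

Define $\Mc'$ on $K$ by turning every transition that leaves $K$ into a self-loop, and moving the initial mass outside $K$ to any state of $K$. Then $\Mc'\in\MC(m,p)$. The two chains can be coupled so that they agree until $\Mc$ is outside $K$. Thus $\distv(\Mc,\Mc')\le\theta_m$.
\end{proof}

\end{document}
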